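# Irreducible components of the moduli of Langlands parameters by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of the irreducible components of the moduli space of Langlands parameters, for every $L$-group and in every characteristic different from $p$. Earlier proofs rest on the theorem of Lusztig and Spaltenstein that a possibly disconnected reductive group has finitely many unipotent classes. We prove the required finiteness directly, from an elementary inequality for $\mathbb G_m$-actions.

## 1. Introduction

### The theorem

Let $F/\mathbb Q_p$ be finite, with residue field of order $q$. Write $W_F\supset I_F\supset P_F$ for the Weil, inertia and wild inertia groups. Choose lifts $\mathrm{Fr}$ of Frobenius and $\sigma$ of a generator of tame inertia with $\mathrm{Fr}\,\sigma\,\mathrm{Fr}^{-1}=\sigma^q$. Put $W_F^0=\langle P_F,\sigma,\mathrm{Fr}\rangle$ and $I_F^0=W_F^0\cap I_F$.

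Let $G=G^\circ\rtimes\Gamma$, where $G^\circ$ is split reductive over $\mathbb Z[1/p]$ and $\Gamma$ is a finite quotient of $W_F$ whose action preserves a Borel pair. An *$L$-homomorphism* from $W_F^0$ or $I_F^0$ to $G(R)$ is a homomorphism over $\Gamma$ that kills an open subgroup of $P_F$. Let $\mathfrak X_G$ be the scheme of $L$-homomorphisms from $W_F^0$, also called *parameters*. Its construction is recalled in §4.

Let $k$ be an algebraically closed field of characteristic different from $p$. An $L$-homomorphism $\eta:I_F^0\to G(k)$ is *admissible* if it extends to $W_F^0$. Let $Y_\eta$ be the variety of its extensions, and $Z_\eta$ its centralizer in $G^\circ_k$.

**Theorem A.** *Consider pairs $(\eta,\alpha)$ with $\eta$ admissible and $\alpha$ a connected component of $Y_\eta$. The map*
$$(\eta,\alpha)\longmapsto \overline{G^\circ\cdot\alpha}$$
*is a bijection from the $G^\circ(k)$-conjugacy classes of pairs to the irreducible components of $\mathfrak X_{G,k}$. Every component has dimension $\dim G^\circ_k$.*

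*For fixed $\eta$, the sets $G^\circ\cdot\alpha$ are the connected components of the locus $\mathfrak X_\eta$ of parameters whose restriction is conjugate to $\eta$. Given $\rho_0\in Y_\eta$, they correspond to the $\rho_0(\mathrm{Fr})$-twisted conjugacy classes of $\pi_0(Z_\eta)$.*

### Previous proofs

Theorem A is the title theorem of Shotton's paper [Sh, §2], where the argument is credited to Helm. That argument starts from the theorem of Dat, Helm, Kurinczuk and Moss [DHKM] that $\mathfrak X_{G,k}$ has dimension $\dim G^\circ_k$; see also [Zh] and [FS, VIII.1.3]. The classification also appears in [DHKM, §1.2], where it is obtained by reduction to tame parameters.

These proofs all depend on the finiteness of the number of unipotent classes in a possibly disconnected reductive group. For connected groups in good characteristic this is due to Richardson [Ri]. In general it is due to Lusztig [Lu] and, for disconnected groups, to Lusztig and Spaltenstein [Sp, I.4.1]. The proofs use either Deligne–Lusztig theory or case-by-case classification.

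This finiteness is the real difficulty, because Theorem A implies Lusztig's theorem. Indeed, let $G=G^\circ$ and $\operatorname{char}k>0$, and choose $F$ so that $q\equiv1$ modulo the order of every unipotent element. Each unipotent $u$ gives a tame parameter $\sigma\mapsto u$, $\mathrm{Fr}\mapsto1$. By Theorem A, non-conjugate elements $u$ give different components of a scheme of finite type.

### What is new

Sections 2–4 prove Theorem A together with the finiteness on which it rests. The main new ingredient is the proof of Proposition 2, which contains the Lusztig–Spaltenstein theorem. It consists of three dimension counts and is the same in all characteristics.

We use no $\ell$-adic cohomology, character theory or case analysis. Nor do we use the dimension, flatness, complete intersection or tame reduction theorems of [DHKM].

Besides textbook dimension theory and the basic structure of reductive groups, the proof uses two classical facts about a connected reductive group $H$ over an algebraically closed field.

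* **(S)** Every automorphism of $H$ stabilizes a Borel subgroup [St68, Theorem 7.2].
* **(R)** If a finite group of order invertible in the field acts on $H$, then the identity component of the fixed subgroup is reductive [PY, Theorem 2.1].

The appendix, which is not needed for Theorem A, proves the two other theorems in the introduction of [Sh].

In §§2–4 we identify varieties with their $k$-points, and give centralizers their reduced structure.

## 2. An inequality for $\mathbb G_m$-actions

In §§2–3, $k$ is any algebraically closed field.

**Lemma 1.** *Let $\mathbb G_m$ act on an irreducible affine variety $X$ with fixed locus $X^0$. For $x\in X^0$, put $X^\pm=\{y\in X:\lim_{t\to0}t^{\pm1}\cdot y=x\}$. Then*
$$\dim X\le\dim X^0+\dim X^++\dim X^-.$$

For smooth $X$ this is familiar from the Białynicki-Birula decomposition. We need it at singular points.

*Proof.* Embed $X$ equivariantly as a closed subvariety of a representation $V=V^+\oplus V^0\oplus V^-$, decomposed by the sign of the weights. Translate so that $x=0$. Then $X^\pm=X\cap V^\pm$.

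By graded Noether normalization, there are $\dim X^+$ weighted homogeneous polynomials on $V^+$ whose common zero set in $X^+$ is $\{0\}$. Choose $\dim X^-$ such polynomials on $V^-$ in the same way. Regard all of them as functions on $V$, and let $Z$ be an irreducible component through $0$ of their common zero set in $X$. Then $Z$ is $\mathbb G_m$-stable, $Z\cap(V^+\cup V^-)=\{0\}$, and Krull's theorem gives
$$\dim Z\ge\dim X-\dim X^+-\dim X^-.$$

It remains to show that $Z\subset X^0$. Choose coordinates $y_i$ on $V^+$ and $z_j$ on $V^-$, scaled by $t^{a_i}$ and $t^{-b_j}$ respectively. The monomials $y_i^{b_j}z_j^{a_i}$ and the coordinates on $V^0$ define an invariant morphism $V\to\mathbb A^m$ with zero fibre $V^+\cup V^-$. Its restriction to $Z$ has a one-point fibre, so its general fibre is finite. Orbits are connected and lie in fibres. Hence a general point of $Z$ is fixed, and $Z\subset X^0$. ∎

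## 3. Finiteness of conjugacy classes

**Proposition 2.** *Let $H\subset\mathrm{GL}_n$ be a closed connected reductive subgroup, and let $D=Hs$, where $s\in\mathrm{GL}_n$ normalizes $H$. The set $D_f$ of elements of $D$ with a given characteristic polynomial $f$ is a finite union of $H$-conjugacy classes.*

Statements of this kind are usually deduced from the finiteness of unipotent classes, as in [Gu]. We show instead that every class is dominated by a component of Steinberg's variety of triples. Steps 1 and 3 follow the pattern of [St76]. The new step is the lower bound in Step 2.

On a first reading one may take $D=H$ and $f=(t-1)^n$. Then $s=x=1$ and $d=0$ below, and the result is Lusztig's theorem.

*Proof.* Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups of $H$. Let $\mathcal B$ be the variety of Borel subgroups, and $N=\dim\mathcal B=\dim U$. Changing $s$ within $D$, we may assume that it normalizes $B$ and $T$, and hence $B^-$. The elements of $D$ normalizing $B$ form $Bs$, and those normalizing $B^-$ form $B^-s$. In particular, $Bs$ and $B^-s$ are $H$-conjugate.

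Conjugation by $s$ induces an automorphism $\theta$ of $T$. It has finite order, since the centralizer of a torus in $\mathrm{GL}_n$ has finite index in its normalizer. Put
$$T_1=\{t\,\theta(t)^{-1}:t\in T\},\qquad d=\dim T_1.$$
The $T$-conjugacy classes in $Ts$ are the cosets of $T_1$.

As $\theta$ has finite order, $T=T_1T^\theta$. So each of these classes contains an element $ts$ with $t$ commuting with $s$. If $ts\in D_f$, each eigenvalue of $t$ is a root of $f$ divided by an eigenvalue of $s$. Since $T$ is diagonalizable, this leaves finitely many $t$. Therefore
$$\dim(D_f\cap Ts)\le d.\tag{1}$$

Let $\lambda:\mathbb G_m\to T$ be the sum of the positive coroots. It commutes with $s$. Let $\mathbb G_m$ act on $D$ by conjugation through $\lambda$. Since $\lambda$ is regular dominant, the fixed locus is $Ts$, and the attracting and repelling sets of $x\in Ts$ are $Ux$ and $U^-x$. The projection
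$$\pi:Bs\to Ts,\qquad uts\mapsto ts,$$
is $T$-equivariant and sends each point to its limit. So $\pi(X\cap Bs)\subset X$ for every closed $H$-stable $X\subset D$.

**Step 1: an upper bound.** Let
$$\mathrm{St}=\{(y,B_1,B_2)\in D_f\times\mathcal B\times\mathcal B:\ y\text{ normalizes }B_1\text{ and }B_2\}.$$
We claim that
$$\dim\mathrm{St}\le2N+d.\tag{2}$$

By the Bruhat decomposition, $\mathcal B\times\mathcal B$ has finitely many $H$-orbits, each containing a pair $(B,B')$ with $B'\supset T$. Put $e=\dim(U\cap B')$. The stabilizer of the pair is $T(U\cap B')$, so its orbit has dimension $2N-e$.

The fibre of $\mathrm{St}$ over $(B,B')$ is mapped by $\pi$ into $D_f\cap Ts$. Two of its points with the same image differ by an element of $U$ normalizing $B'$, that is, by an element of $U\cap B'$. By (1), this fibre has dimension at most $d+e$. Adding gives (2).

**Step 2: a lower bound.** Let $X$ be the closure of an $H$-class in $D_f$. It is irreducible, affine and contained in $D_f$. We claim that
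$$2\dim(X\cap Bs)\ge\dim X+d.\tag{3}$$

By (S), $X$ meets $Bs$. Applying $\pi$, we find a point $x\in X\cap Ts$. In the notation of Lemma 1, we have $X^0=X\cap Ts$, $X^+=X\cap Ux$ and $X^-=X\cap U^-x$. Lemma 1 and (1) give
$$\dim X^++\dim X^-\ge\dim X-d.$$

The $T$-class of $x$ has dimension $d$. Over each of its points, the fibre of $\pi|_{X\cap Bs}$ is a conjugate of $X^+$. Hence
$$\dim(X\cap Bs)\ge d+\dim X^+.$$
In the same way, $\dim(X\cap B^-s)\ge d+\dim X^-$. The sets $X\cap Bs$ and $X\cap B^-s$ are conjugate, so adding these inequalities gives (3).

**Step 3: comparing the bounds.** The variety
$$\{(y,B_1)\in X\times\mathcal B:\ y\text{ normalizes }B_1\}$$
has dimension $N+\dim(X\cap Bs)$, as one sees by projecting to $\mathcal B$. Let $E$ be an irreducible component of this dimension, and let $Y\subset X$ be the closure of its image.

The general fibre of $E\times_YE\to Y$ has dimension $2(\dim E-\dim Y)$. So the closed subset $E\times_YE\subset\mathrm{St}$ has an irreducible component $Z$ that dominates $Y$ and satisfies, by (3),
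$$\dim Z=2\dim E-\dim Y\ \ge\ 2N+d+(\dim X-\dim Y).$$
Comparison with (2) shows that $Y=X$ and that $Z$ is an irreducible component of $\mathrm{St}$.

Thus every class closure in $D_f$ is the closure of the image of one of the finitely many components of $\mathrm{St}$. A class is open in its closure, so it is determined by its closure. ∎

## 4. Proof of Theorem A

Let $P'\subset P_F$ be an open subgroup that is normal in $W_F$ and maps trivially to $\Gamma$. Put
$$P=P_F/P',\qquad I=I_F^0/P',\qquad W=W_F^0/P'=I\rtimes\mathrm{Fr}^{\mathbb Z}.$$
Here $P$ is a finite $p$-group. Through $\rho\mapsto(\rho|_P,\rho(\sigma),\rho(\mathrm{Fr}))$, the parameters trivial on $P'$ form a closed subscheme of $G^P\times G\times G$.

The scheme $\mathfrak X_G$ is the increasing union of these schemes as $P'$ shrinks. Each is open and closed in the next: in a faithful representation of $G$, the average over a finite $p$-group is an idempotent, and so has locally constant rank.

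We may therefore fix $P'$ and work with the variety $\mathfrak X$ of parameters $W\to G(k)$. From now on $G$ means $G_k$, and we fix an embedding $G\subset\mathrm{GL}_n$.

**Lemma 3.** *For $\rho\in\mathfrak X$, the pair $(\rho|_P,\rho(\sigma))$ determines $\rho|_I$. Up to $G^\circ$-conjugacy there are only finitely many such restrictions.*

*Proof.* Let $J=\langle P,\sigma\rangle$. Then $\mathrm{Fr}\,J\,\mathrm{Fr}^{-1}\subset J$ and $I=\bigcup_{j\ge0}\mathrm{Fr}^{-j}J\,\mathrm{Fr}^j$. Conjugation by $\rho(\mathrm{Fr})$ induces an injective, hence bijective, endomorphism $\tau$ of the linear span of $\rho(J)$ in $M_n(k)$. The formula $\tau(\rho(\gamma))=\rho(\mathrm{Fr}\,\gamma\,\mathrm{Fr}^{-1})$, for $\gamma\in J$, shows that $\tau$ depends only on $\rho|_J$. So does $\rho(\mathrm{Fr}^{-j}\gamma\,\mathrm{Fr}^j)=\tau^{-j}(\rho(\gamma))$. This proves the first assertion.

There are finitely many $G^\circ$-classes of homomorphisms $\phi:P\to G$, by Weil's rigidity argument [We], which we recall. The tangent space of the scheme $\operatorname{Hom}(P,G)$ at $\phi$ is the space of cocycles $Z^1(P,\operatorname{Lie}G)$. The image of the differential of the orbit map is the space of coboundaries. These agree because $|P|$ is invertible in $k$. So every orbit is open, and there are finitely many.

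Fix $\phi$, and let $H$ be the identity component of $Z_{G^\circ}(\phi(P))$. It is reductive by (R). Consider the $\rho\in\mathfrak X$ with $\rho|_P=\phi$. The elements $\rho(\sigma)$ normalize $\phi(P)$, hence $H$, and any two differ by an element of $Z_{G^\circ}(\phi(P))$. So they lie in finitely many cosets of $H$.

Finally, $\rho(\sigma)$ is conjugate to $\rho(\sigma)^q$. The map $z\mapsto z^q$ therefore permutes its eigenvalues, and they satisfy $z^{q^{n!}}=z$. Only finitely many characteristic polynomials occur. By Proposition 2, the elements $\rho(\sigma)$ lie in finitely many $H$-classes. ∎

We finish with the dimension count used in [DHKM] and [Sh].

Let $\eta$ be admissible and trivial on $P'$, let $\rho_0\in Y_\eta$, and put $\Phi_0=\rho_0(\mathrm{Fr})$. An extension of $\eta$ is the same as an element $\Phi\in G^\circ\Phi_0$ with
$$\Phi\,\eta(\gamma)\,\Phi^{-1}=\eta(\mathrm{Fr}\,\gamma\,\mathrm{Fr}^{-1})\qquad(\gamma\in I).$$
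Thus $Y_\eta=Z_\eta\Phi_0$. Each connected component $\alpha$ of $Y_\eta$ is irreducible, of dimension $\dim Z_\eta$.

Consider the conjugation map $G^\circ\times\alpha\to\mathfrak X$. Its fibre over $\rho\in\alpha$ is identified with $\{g:g^{-1}\rho g\in\alpha\}$, which lies between $Z_\eta^\circ$ and $Z_\eta$. Every nonempty fibre is a translate of one of these. So the image $G^\circ\cdot\alpha$ is an irreducible constructible set of dimension
$$\dim G^\circ+\dim Z_\eta-\dim Z_\eta=\dim G^\circ.$$

A parameter $\rho$ determines a pair, namely $\rho|_I$ and the component containing $\rho$. It lies in $G^\circ\cdot\alpha$ exactly when this pair is conjugate to $(\eta,\alpha)$. So the sets $G^\circ\cdot\alpha$, indexed by the conjugacy classes of pairs, partition $\mathfrak X$. By Lemma 3 the partition is finite.

The closures of these sets are irreducible, have the same dimension, and cover $\mathfrak X$. They are distinct, because two dense constructible subsets of an irreducible variety meet. Hence they are exactly the irreducible components of $\mathfrak X$.

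For the last two assertions, fix $\eta$. The classes of pairs $(\eta,\alpha)$ are the $Z_\eta$-orbits on $\pi_0(Z_\eta\Phi_0)$. Since
$$g(z\Phi_0)g^{-1}=gz\,(\Phi_0g\Phi_0^{-1})^{-1}\,\Phi_0,$$
these are the twisted conjugacy classes of $\pi_0(Z_\eta)$.

By Lemma 3, $\mathfrak X_\eta$ is the preimage of the orbit $O$ of $(\eta|_P,\eta(\sigma))$. The map $G^\circ\times Y_\eta\to\mathfrak X_\eta$ is a base change of the flat orbit map $G^\circ\to O$, so it is open. The irreducible sets $G^\circ\cdot\alpha$ are therefore open in $\mathfrak X_\eta$. As they partition it, they are its connected components. ∎

## Appendix. The two local theorems of [Sh]

### Levi subgroups

**Theorem B.** *Let $M=M^\circ\rtimes\Gamma$, with $M^\circ$ a $\Gamma$-stable standard Levi subgroup of $G^\circ$. There is an open $\mathcal U\subset\mathfrak X_M$, dense in every fibre over $\mathbb Z[1/p]$, such that the conjugation map $c:G^\circ\times\mathcal U\to\mathfrak X_G$ is smooth.*

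The proof in [Sh] uses the flatness and reducedness of $\mathfrak X_G$. The standard deformation-theoretic argument below needs neither.

*Proof.* Fix $P'$ as in §4. Let $\mathcal U$ be the set of $\rho\in\mathfrak X_M$ such that the conjugation map is smooth at $(1,\rho)$. It is open, and $c$ is smooth on $G^\circ\times\mathcal U$ by equivariance.

Put $\mathfrak n=\operatorname{Lie}G/\operatorname{Lie}M$, taken over the residue field of $\rho$. We claim that $\rho\in\mathcal U$ if $H^1(W,\mathfrak n)=0$ for the action through $\rho$.

Apply the infinitesimal criterion to a small extension $R\to R/\mathfrak a$ of Artin local rings. Since $G^\circ$ is smooth, it suffices to treat a deformation $\rho':W\to G(R)$ of $\rho$ that lands in $M$ modulo $\mathfrak a$. We must conjugate it into $M(R)$ by an element of $K=\ker(G(R)\to G(R/\mathfrak a))$. Through $\rho'$, the group $W$ acts by affine transformations on
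$$K\,M(R)/M(R)\cong\mathfrak n\otimes\mathfrak a.$$
Since $H^1$ vanishes, there is a fixed point $hM(R)$ with $h\in K$. Then $h^{-1}\rho'h$ lands in $M(R)$, proving the claim.

Let $\mu$ be the sum of the positive coroots outside $M^\circ$. It is central in $M$, and $\mathfrak n=\bigoplus_{j\ne0}\mathfrak n_j$ under its weights. Given a geometric point $\rho$ of $\mathfrak X_M$, define $\rho_t$ for $t\in\mathbb G_m$ by
$$\rho_t|_I=\rho|_I,\qquad\rho_t(\mathrm{Fr})=\mu(t)\rho(\mathrm{Fr}).$$

The spaces $H^0(I,\mathfrak n_j)$ and $H^1(I,\mathfrak n_j)$ do not depend on $t$. They are finite-dimensional, because $I$ is an increasing union of groups with $|P|+1$ generators. Frobenius acts on each by $t^j$ times a fixed operator. For all but finitely many $t$ it therefore has no eigenvalue $1$, and inflation–restriction gives $H^1(W,\mathfrak n)=0$ for $\rho_t$.

This vanishing descends to the residue field, so $\rho_t\in\mathcal U$ for those $t$. Hence $\rho=\rho_1$ lies in the closure of $\mathcal U$ within its fibre. ∎

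### The regular locus

Now suppose that $I_F$ acts trivially on $H=G^\circ$. A tame parameter is then a pair $(\Phi,\Sigma)\in H^2$ with $\Phi\,{}^{\mathrm{Fr}}\Sigma\,\Phi^{-1}=\Sigma^q$. Let $\mathfrak X^{\rm reg}$ be the locus where $\Sigma$ is regular, meaning that its centralizer has dimension $r=\operatorname{rank}H$.

Let $B=TU$ be a Borel subgroup, $\Omega$ the Weyl group, and $\chi:H\to A=T/\!\!/\Omega$ the adjoint quotient, whose formation commutes with base change [Le]. Let $A'\subset A$ be the equalizer of $\mathrm{Fr}$ and the $q$th power map.

**Theorem C.** *Suppose that $H_{\rm der}$ is simply connected. Over any $\mathbb Z[1/p]$-algebra over which the centre of $H$ is smooth, the map $\mathfrak X^{\rm reg}\to A'$, $(\Phi,\Sigma)\mapsto\chi(\Sigma)$, is smooth and surjective.*

We follow the outline of [Sh], but replace Cotner's theorem on centralizers [Co, Theorem 1.2] by a direct estimate, a variant of [St65, §4].

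We use Steinberg's cross-section theorem ([St65]; see [BR, §2] for reductive groups). Over an algebraically closed field, $\chi:H^{\rm reg}\to A$ is smooth and surjective. Each fibre is a single conjugacy class, and it meets $BwB$ for every Coxeter element $w$. By the fibrewise criterion, $\chi|_{H^{\rm reg}}$ is also smooth over our base.

*Proof.* **Step 1: $\dim(\operatorname{Lie}H)^x\le r$ for each regular geometric point $x$.** Let $m$ be the semisimple rank and $w$ a bipartite Coxeter element. After conjugation, $x=u\dot w$ with $u\in U$ and $\dot w$ a lift of $w$.

The element $w$ has $m$ orbits on the roots. Each irreducible factor of rank at least two has a Coxeter plane, which meets the open dominant chamber and on which $w$ acts by rotation through $2\pi/h$. Here $h$ is the order of $w$ on that factor [Hu, 3.17–3.18].

Take a strictly dominant linear form $\nu$ on $X^*(T)\otimes\mathbb R$ whose components are generic in these planes. Along each $w$-orbit of roots, $\nu$ samples one period of a nonzero sinusoid. So each orbit contains exactly one root $\beta$ with
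$$\nu(\beta)<\nu(w\beta)\quad\text{and}\quad\nu(\beta)<\nu(w^{-1}\beta).\tag{4}$$
This is also clear for factors of rank one. Perturb $\nu$ slightly so that it separates the roots, and order the weights of $\operatorname{Lie}H$ by $\nu$.

If $v\neq0$ is fixed by $x$, then $\dot wv=u^{-1}v$ has the same lowest term as $v$. That term therefore lies either in $(\operatorname{Lie}T)^w$ or in a root space satisfying (4). Hence
$$\dim(\operatorname{Lie}H)^x\le m+\dim(\operatorname{Lie}T)^w.$$

The simple coroots are linearly independent in $\operatorname{Lie}T$, since $H_{\rm der}$ is simply connected. Each simple reflection occurs once in $w$ and changes a vector by a multiple of its own coroot. So a $w$-fixed vector is killed by every simple root. It then lies in the Lie algebra of the centre, which has dimension $r-m$ by smoothness.

**Step 2.** Consider
$$a:H\times H^{\rm reg}\to H^{\rm reg}\times_AH^{\rm reg},\qquad(g,x)\mapsto(x,gxg^{-1}).$$
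This is a morphism of smooth $H^{\rm reg}$-schemes. Over a geometric point $x$, it is the orbit map onto a smooth variety of dimension $\dim H-r$. By Step 1 its differential is surjective. So $a$ is smooth and surjective.

**Step 3.** The scheme $Q=H^{\rm reg}\times_AA'$ is smooth and surjective over $A'$. Let $\Sigma=su$ be the Jordan decomposition of a geometric point of $Q$. Then $s^q$ is conjugate to ${}^{\mathrm{Fr}}s$, so the groups $Z_H(s)\subset Z_H(s^q)$ have the same identity component. Also $u$ and $u^q$ generate the same closed subgroup, because $q$ is invertible. Hence $\Sigma^q$ is regular.

Thus $\Sigma\mapsto({}^{\mathrm{Fr}}\Sigma,\Sigma^q)$ maps $Q$ to $H^{\rm reg}\times_AH^{\rm reg}$. The pullback of $a$ along this map is $\mathfrak X^{\rm reg}\to Q$, which is therefore smooth and surjective. ∎

## References

* [BR] R. Bezrukavnikov, S. Riche, *Modular affine Hecke category and regular centralizer*, arXiv:2206.03738.
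* [Co] S. Cotner, *Springer isomorphisms over a general base scheme*, arXiv:2211.08383.
* [DHKM] J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, *Moduli of Langlands parameters*, J. Eur. Math. Soc. 27 (2025), 1827–1927.
* [FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.
* [Gu] R. Guralnick, *Intersections of conjugacy classes and subgroups of algebraic groups*, Proc. Amer. Math. Soc. 135 (2007), 689–693.
* [Hu] J. Humphreys, *Reflection groups and Coxeter groups*, Cambridge Univ. Press, 1990.
* [Le] T.-Y. Lee, *Adjoint quotients of reductive groups*, in *Autour des schémas en groupes III*, Panor. Synthèses 47 (2015).
* [Lu] G. Lusztig, *On the finiteness of the number of unipotent classes*, Invent. Math. 34 (1976), 201–213.
* [PY] G. Prasad, J.-K. Yu, *On finite group actions on reductive groups and buildings*, Invent. Math. 147 (2002), 545–560.
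* [Ri] R. Richardson, *Conjugacy classes in Lie algebras and algebraic groups*, Ann. of Math. 86 (1967), 1–15.
* [Sh] J. Shotton, *Irreducible components of the moduli space of Langlands parameters*, arXiv:2302.10125.
* [Sp] N. Spaltenstein, *Classes unipotentes et sous-groupes de Borel*, Lecture Notes in Math. 946, Springer, 1982.
* [St65] R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS 25 (1965), 49–80.
* [St68] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).
* [St76] R. Steinberg, *On the desingularization of the unipotent variety*, Invent. Math. 36 (1976), 209–224.
* [We] A. Weil, *Remarks on the cohomology of groups*, Ann. of Math. 80 (1964), 149–157.
* [Zh] X. Zhu, *Coherent sheaves on the stack of Langlands parameters*, arXiv:2008.02998.
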